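\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[title]{appendix}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\LARGE An Elementary Converse for Matched Gaussian\\ Source Channel Communications via Symmetric Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the matching conditions of Tian, Chen, Diggavi and Shamai, which certify that an uncoded scheme is optimal in two problems: broadcasting correlated Gaussian sources to any number of receivers, and conveying remotely observed Gaussian sources over a Gaussian multiple-access channel. Both theorems are proved here in full by a shorter and more elementary argument. The original broadcast proof derives a nonlinear outer bound from the entropy power inequality and then examines when it is tight. We instead subtract the entropies of the uncoded scheme from those of an arbitrary code, which leaves linear inequalities that telescope. Adjacent receivers are linked by splitting the stronger output into exchangeable pieces, so the entropy power inequality is not invoked. Only the chain rule, the fact that conditioning reduces entropy, and the maximum entropy property of the Gaussian distribution are needed. The multiple-access theorem follows by a reduction. The proof also yields an explicit supporting hyperplane of the distortion region.
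\end{abstract}

\section{Introduction}

Separate source and channel coding attains the point-to-point limit with long blocks \cite{Shannon}, but for a Gaussian source on a Gaussian channel of the same bandwidth, scaling each sample does just as well \cite{Goblick}. This is an instance of a match between the source and the channel \cite{GRV}, and such matches were later found in several Gaussian networks \cite{Gastpar,BLT,LT}. Tian, Chen, Diggavi and Shamai \cite{TCDS} gave general matching conditions for any number of users. Their main theorem states that an uncoded scheme is optimal on the Gaussian broadcast channel whenever an explicit matrix is positive semidefinite, and a second theorem treats the multiple-access channel.

The broadcast proof in \cite{TCDS} introduces a weighted sum of exponentials of sums of mutual informations. This quantity is bounded from above by the conditional entropy power inequality and a backward recursion, and from below by ratios of determinants. The conditions for equality are then collected and solved. For two receivers, the shortest derivation we know is that of Song, Chen and Tian \cite{SCT}; like the earlier one of Bross, Lapidoth and Tinguely \cite{BLT}, it uses the entropy power inequality. Khezeli and Chen \cite{KC} reduce the two-receiver converse to capacity theorems for broadcast channels. In such capacity theorems the entropy power inequality can be traded for other tools, such as the derivative relation between mutual information and estimation error \cite{GWSV}. Two questions thus arise:
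\begin{itemize}
\item Can the matching condition be proved from the basic properties of entropy alone?
\item Can it be proved without deriving a general outer bound and analyzing its equality cases?
\end{itemize}

We answer both in the affirmative. The uncoded scheme and a competing code are run on the same source, and we keep track only of the differences between their output entropies. The following points account for the simplification:
\begin{itemize}
\item The entropies of the source are common to the two systems and cancel. No determinant or entropy power appears, and the proof ends with a telescoping sum.
\item The output of a receiver can be split into $k$ exchangeable pieces so that the average of $j$ of them is the output of the next weaker receiver. The joint entropy of exchangeable variables is concave in their number, and this fact replaces the entropy power inequality.
\item The multiple-access theorem is deduced from the broadcast theorem by one variance bound and one matrix identity. In \cite{TCDS} it depends on two corollaries and, through them, on an inductive Cholesky factorization. None of these is needed here.
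\end{itemize}
We do not rederive the outer bounds that \cite{TCDS} provides for unmatched channels.

Several ingredients are borrowed. The auxiliary variables and their two properties in Section~\ref{sec:properties} are those of \cite{TCDS} and \cite{SCT}, and the device goes back to Ozarow \cite{Ozarow} and to Reznic, Feder and Zamir \cite{RFZ}. Visiting the receivers from the weakest to the strongest follows Bergmans \cite{Bergmans}. The inequality in Lemma~\ref{lemma:split} is known: it is Lieb's linear form \cite{Lieb} of the entropy power inequality in the special case of one Gaussian summand. We prove it from scratch by the symmetry argument behind Han's inequality \cite{Han}. The idea of applying such symmetry to partial sums appears in the work of Dembo, Kagan and Shepp \cite{DKS} on maximal correlation, and of Kamath and Nair \cite{KN} on strong data processing.

As for notation, $S[n]$ is the sample at time $n$, and $S^N$ is a block of $N$ samples. We abbreviate $(U_1,\ldots,U_m)$ to $U_{[1:m]}$, which is empty when $m=0$. A bar marks a column vector, and $t$ marks a transpose. Logarithms are natural, and $g(v)\triangleq\frac{N}{2}\log(2\pi e v)$ is the differential entropy of $\mathcal{N}(0,vI_N)$.

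\section{A Gaussian Vector Source on a Gaussian Broadcast Channel}
\label{sec:BC}

The source $(S_1,\ldots,S_M)$ is zero-mean Gaussian with covariance matrix $\Sigma_S\succ0$, and receiver $m$ observes
\begin{align}
Y_m[n]=X[n]+Z_m[n],\quad n=1,\ldots,N.
\end{align}
The noises are zero-mean Gaussian with variances $\sigma^2_{Z_1}\geq\cdots\geq\sigma^2_{Z_M}>0$, and their dependence across receivers plays no role.\footnote{Excluding $\sigma^2_{Z_M}=0$ loses nothing. For $M\geq2$ the last diagonal entry of the matrix in (\ref{eqn:match}) would be $-\Var(S_M|X^*)<0$, and for $M=1$ the uncoded distortion would be zero.} The source and the noises are i.i.d.\ over time. A code of length $N$ consists of an input $X^N$ such that $(S^N_{[1:M]},X^N)$ is independent of the noises and
\begin{align}
\frac1N\sum_{n=1}^N\Var(X[n])\leq P,\label{eqn:power}
\end{align}
together with estimates $\hat S^N_m$ that are functions of $Y^N_m$. This covers every deterministic or randomized encoder of average power at most $P$. The distortions are $D_m=\frac1N\Ex\|S^N_m-\hat S^N_m\|^2$, which we may assume to be finite. The achievable distortion region is the closure of the set of vectors that are componentwise at least the distortion vector of some code.

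Fix $\bar\alpha$ with non-zero entries and $\bar\alpha^t\Sigma_S\bar\alpha=P$. Let $\bar\beta\triangleq\Sigma_S\bar\alpha/P$, so that $\bar\alpha^t\bar\beta=1$. The uncoded scheme, whose variables carry a star, acts on each sample by
\begin{align}
X^*=\sum_{m=1}^M\alpha_mS_m,\qquad Y^*_m=X^*+Z_m,\qquad
\hat S^*_m=\Ex[S_m|Y^*_m]=\frac{P\beta_m}{P+\sigma^2_{Z_m}}Y^*_m.
\end{align}
Its distortions are $D^*_m=\sigma^2_{S_m}-P^2\beta_m^2/(P+\sigma^2_{Z_m})>0$. The following is \cite[Theorem 1]{TCDS}, with the conclusion expressed by a linear inequality.

\begin{theorem}
\label{theorem:BC}
Let $B_m\triangleq P\sigma^2_{Z_m}/(P+\sigma^2_{Z_m})$, and let $\Sigma_V$ be the symmetric matrix with entries
\begin{align}
\gamma_{j,m}=-\beta_j\beta_mB_m\quad(j<m),\qquad
\gamma_{m,m}=\frac{\beta_m}{\alpha_m}\sum_{j\neq m}\alpha_j\beta_jB_{\max(j,m)}.\label{eqn:gamma}
\end{align}
Suppose that
\begin{align}
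\Sigma^{(0)}\triangleq\Sigma_V-\Sigma_S+P\bar\beta\bar\beta^t\succeq0.\label{eqn:match}
\end{align}
Then there are weights $w_1,\ldots,w_M>0$ such that every code of every length satisfies
\begin{align}
\sum_{m=1}^Mw_m(D_m-D^*_m)\geq0.\label{eqn:plane}
\end{align}
In particular, $(D^*_1,\ldots,D^*_M)$ is a Pareto-optimal boundary point of the achievable distortion region.
\end{theorem}

The proof has two parts. Section~\ref{sec:properties} turns (\ref{eqn:match}) into two properties of the uncoded scheme, and Section~\ref{sec:comparison} uses them to compare that scheme with any other code. The one lemma required along the way has its proof in Appendix~\ref{appendix:split}.

\subsection{Extracting Two Properties from the Matching Condition}
\label{sec:properties}

By (\ref{eqn:match}), we can take $(W_1,\ldots,W_M)\sim\mathcal N(0,\Sigma^{(0)})$, i.i.d.\ over time and independent of the source, the channel input and the noises. Set $U_m=S_m+W_m$.

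The diagonal entries in (\ref{eqn:gamma}) are such that $\Sigma_V\bar\alpha=0$. Hence $\Sigma^{(0)}\bar\alpha=-P\bar\beta+P\bar\beta=0$, so $\sum_m\alpha_mW_m=0$ almost surely. This gives the first property,
\begin{align}
X^*=\sum_{m=1}^M\alpha_mU_m.\label{eqn:first}
\end{align}

The covariance matrix of $U_{[1:M]}$ is $\Sigma_V+P\bar\beta\bar\beta^t$, and $\Ex[U_jY^*_m]=P\beta_j$. Thus for $j<m$,
\begin{align*}
\Ex[U_jU_m]=\beta_j\beta_m(P-B_m)=\frac{P^2\beta_j\beta_m}{P+\sigma^2_{Z_m}}=\Ex[U_j\hat S^*_m].
\end{align*}
The error $U_m-\hat S^*_m$ is therefore uncorrelated with $U_{[1:m-1]}$. It is also uncorrelated with $Y^*_m$, so by joint Gaussianity it is independent of $(Y^*_m,U_{[1:m-1]})$. This gives the second property,
\begin{align}
h(U^N_m|Y^{*N}_m,U^N_{[1:m-1]})=g(d_m),\qquad d_m\triangleq D^*_m+\sigma^2_{W_m}>0.\label{eqn:second}
\end{align}

\subsection{The Comparison with an Arbitrary Code}
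\label{sec:comparison}

To pass from one receiver to the next, we need to know how an excess of entropy over a Gaussian reference changes when noise is added.

\begin{lemma}
\label{lemma:split}
Let $A\in\mathbb R^N$ and $U$ be random vectors with $\Ex\|A\|^2$ and $h(A|U)$ finite. Let $G\sim\mathcal N(0,\nu I_N)$, $\nu\geq0$, be independent of $(A,U)$. Then for every $s>0$,
\begin{align}
h(A+G|U)-g(s+\nu)\geq\frac{s}{s+\nu}\left[h(A|U)-g(s)\right].\label{eqn:split}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem:BC}]
Given a code, define its excess entropies at receiver $m$, before and after $U_m$ is revealed, as
\begin{align*}
a_m&\triangleq\frac2N\left[h(Y^N_m|U^N_{[1:m-1]})-h(Y^{*N}_m|U^N_{[1:m-1]})\right],\\
b_m&\triangleq\frac2N\left[h(Y^N_m|U^N_{[1:m]})-h(Y^{*N}_m|U^N_{[1:m]})\right].
\end{align*}
Each of the four entropies is at least $g(\sigma^2_{Z_m})$, by further conditioning on the input, and at most $g(P+\sigma^2_{Z_m})$, by (\ref{eqn:power}). The upper value is attained by $h(Y^{*N}_1)$, and by (\ref{eqn:first}) the lower value is attained by $h(Y^{*N}_M|U^N_{[1:M]})$. Hence
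\begin{align}
a_1\leq0\leq b_M.\label{eqn:ends}
\end{align}

\emph{At one receiver.} The chain rule gives
\begin{align*}
h(Y^N_m|U^N_{[1:m]})-h(Y^N_m|U^N_{[1:m-1]})=h(U^N_m|Y^N_m,U^N_{[1:m-1]})-h(U^N_m|U^N_{[1:m-1]}),
\end{align*}
and likewise for $Y^{*N}_m$. The last term is finite because $\Sigma_S+\Sigma^{(0)}\succ0$, and it cancels when the two identities are subtracted. Since $W^N_m$ is independent of $S^N_m-\hat S^N_m$,
\begin{align*}
h(U^N_m|Y^N_m,U^N_{[1:m-1]})\leq h(U^N_m-\hat S^N_m)\leq g(D_m+\sigma^2_{W_m}).
\end{align*}
Together with (\ref{eqn:second}) and $\log x\leq x-1$, this yields
\begin{align}
b_m-a_m\leq\log\frac{D_m+\sigma^2_{W_m}}{d_m}\leq\frac{D_m-D^*_m}{d_m}.\label{eqn:source}
\end{align}

\emph{Between receivers.} For $m<M$, apply Lemma~\ref{lemma:split} with
\begin{align*}
A=Y^N_{m+1},\quad U=U^N_{[1:m]},\quad\nu=\sigma^2_{Z_m}-\sigma^2_{Z_{m+1}},\quad s=\Var(Y^*_{m+1}|U_{[1:m]})>0.
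\end{align*}
Here $(A+G,U)$ has the same distribution as $(Y^N_m,U)$, and $s+\nu=\Var(Y^*_m|U_{[1:m]})$. The lemma therefore reads
\begin{align}
b_m\geq\kappa_ma_{m+1},\qquad\kappa_m\triangleq\frac{\Var(Y^*_{m+1}|U_{[1:m]})}{\Var(Y^*_m|U_{[1:m]})}>0.\label{eqn:channel}
\end{align}

\emph{Summation.} Let $\mu_1=1$ and $\mu_{m+1}=\kappa_m\mu_m$. By (\ref{eqn:source}), (\ref{eqn:ends}) and (\ref{eqn:channel}),
\begin{align*}
\sum_{m=1}^M\frac{\mu_m}{d_m}(D_m-D^*_m)\geq\sum_{m=1}^M\mu_m(b_m-a_m)
=\mu_Mb_M-a_1+\sum_{m=1}^{M-1}\mu_m(b_m-\kappa_ma_{m+1})\geq0.
\end{align*}
This is (\ref{eqn:plane}) with $w_m=\mu_m/d_m$. The weights depend on neither the code nor $N$, so (\ref{eqn:plane}) holds on the whole achievable region. As they are positive, an achievable vector with $D_m\leq D^*_m$ for all $m$ must equal $(D^*_1,\ldots,D^*_M)$.
\end{proof}

\subsection{Explicit Weights and a Necessary Condition for Matching}

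The values of the weights were not needed above. They can be identified afterwards by testing (\ref{eqn:plane}) on linear encoders, as is done in Appendix~\ref{appendix:weights}.

\begin{corollary}
\label{coro:weights}
If (\ref{eqn:match}) holds, then $\alpha_m\beta_m>0$ for all $m$, and every achievable distortion vector satisfies
\begin{align}
\sum_{m=1}^M\frac{\alpha_m}{\beta_m}(P+\sigma^2_{Z_m})(\sigma^2_{S_m}-D_m)\leq P^2,\label{eqn:explicit}
\end{align}
with equality for the uncoded scheme.
\end{corollary}

\subsection{An Example: A Source with Two Components}

Let $S_1$ and $S_2$ have unit variances and correlation $\rho\in(0,1)$, and let $\alpha_1=\alpha_2$. Then $P\beta_1\beta_2=(1+\rho)/2$ and $\alpha_m/\beta_m=P/(1+\rho)$. The rows of $\Sigma^{(0)}$ sum to zero, so it is positive semidefinite exactly when its off-diagonal entry is non-positive:
\begin{align*}
\frac{(1+\rho)P}{2(P+\sigma^2_{Z_2})}-\rho\leq0,\qquad\text{that is,}\qquad\frac{P}{\sigma^2_{Z_2}}\leq\frac{2\rho}{1-\rho}.
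\end{align*}
This is the threshold found in \cite{BLT}. In this range, (\ref{eqn:explicit}) says that every code obeys
\begin{align*}
(P+\sigma^2_{Z_1})(1-D_1)+(P+\sigma^2_{Z_2})(1-D_2)\leq(1+\rho)P.
\end{align*}

\section{Remote Gaussian Sources on a Gaussian Multiple-Access Channel}

Now let the source $S_{[1:M]}$ and the observations $T_{[1:L]}$, $M\leq L$, be zero-mean, jointly Gaussian and i.i.d.\ over time. Sensor $\ell$ maps $T^N_\ell$ to an input $X^N_\ell$ of average power at most $P_\ell$. A single receiver observes
\begin{align}
Y[n]=\sum_{\ell=1}^L\delta_\ell X_\ell[n]+Z[n],\qquad\delta_\ell>0,
\end{align}
where the noise is i.i.d.\ $\mathcal N(0,\sigma^2_Z)$, $\sigma^2_Z>0$, and independent of the source and the observations. It estimates each $S^N_m$, with mean squared error $D_m$ per sample.

As in \cite{TCDS}, the covariance matrix $\Sigma_T=(\psi_{\ell,\ell'})$ is invertible and the cross-covariance matrix $\Sigma_{S,T}$ has full row rank. The variables $\tilde S_m\triangleq\Ex[S_m|T_{[1:L]}]$ then have covariance matrix $\Sigma_{\tilde S}=\Sigma_{S,T}\Sigma_T^{-1}\Sigma^t_{S,T}\succ0$. The uncoded scheme with signs $\eta_\ell\in\{+1,-1\}$ sends $\eta_\ell\sqrt{P_\ell/\psi_{\ell,\ell}}\,T_\ell[n]$ and estimates $S_m[n]$ by $\Ex[S_m[n]|Y[n]]$. Define
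\begin{align*}
u_\ell&\triangleq\delta_\ell\eta_\ell\sqrt{P_\ell/\psi_{\ell,\ell}},&
\bar\alpha&\triangleq(\Sigma_{S,T}\Sigma^t_{S,T})^{-1}\Sigma_{S,T}\Sigma_T\bar u,\\
\rho^*_{\ell,\ell'}&\triangleq\frac{|\psi_{\ell,\ell'}|}{\sqrt{\psi_{\ell,\ell}\psi_{\ell',\ell'}}},&
P&\triangleq\sum_{\ell=1}^L\sum_{\ell'=1}^L\rho^*_{\ell,\ell'}\delta_\ell\delta_{\ell'}\sqrt{P_\ell P_{\ell'}},
\end{align*}
and assume, again as in \cite{TCDS}, that every $\alpha_m$ is non-zero. The following is \cite[Theorem 2]{TCDS}.

\begin{theorem}
\label{theorem:MAC}
The distortion vector of the uncoded scheme is a Pareto-optimal boundary point of the achievable distortion region, provided that
\begin{enumerate}
\item $\eta_\ell\eta_{\ell'}\psi_{\ell,\ell'}\geq0$ for all $\ell<\ell'$;
\item $\bar u^t\Sigma_T$ belongs to the row space of $\Sigma_{S,T}$;
\item $\sigma^2_Z\geq\lambda_2P/(1-\lambda_2)$, where $\lambda_2<1$ is the second largest eigenvalue of $\Pi\Sigma_{\tilde S}\Pi$, and $\Pi$ is the real diagonal matrix with entries $\alpha_m/\sqrt{\alpha_m(\Sigma_{\tilde S}\bar\alpha)_m}$.
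\end{enumerate}
\end{theorem}

\textbf{Remark:} That $\Pi$ is real and $\lambda_2<1$ is implicit in the statement in \cite{TCDS}, and explicit in Corollary 2 there, from which the third condition is taken. Eigenvalues are counted with multiplicity, and $\lambda_2=0$ when $M=1$.

Section~\ref{sec:reduction} uses the first two conditions to place the problem in the setting of Theorem~\ref{theorem:BC}, and Section~\ref{sec:eigen} uses the third to verify (\ref{eqn:match}).

\subsection{The Reduction to the Broadcast Problem}
\label{sec:reduction}

Like \cite{Gastpar,LT,TCDS}, we use the maximal correlation bound \cite{Gebelein,Witsenhausen}: for square-integrable real functions $F$ of $T^N_\ell$ and $F'$ of $T^N_{\ell'}$,
\begin{align}
\Cov(F,F')\leq\rho^*_{\ell,\ell'}\sqrt{\Var(F)\Var(F')}.\label{eqn:maxcor}
\end{align}
To recall why it holds, expand $F$ and $F'$ in the orthonormal Hermite polynomials of the standardized blocks. Polynomials with different multi-indices are uncorrelated, and those with the same multi-index of total degree $r\geq1$ have correlation of magnitude $(\rho^*_{\ell,\ell'})^r\leq\rho^*_{\ell,\ell'}$. The Cauchy--Schwarz inequality then gives (\ref{eqn:maxcor}).

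Given any multiple-access code, put $X[n]=\sum_\ell\delta_\ell X_\ell[n]$. By (\ref{eqn:maxcor}) and the Cauchy--Schwarz inequality in $n$,
\begin{align*}
\frac1N\sum_{n=1}^N\Var(X[n])\leq\sum_{\ell,\ell'}\rho^*_{\ell,\ell'}\delta_\ell\delta_{\ell'}\,\frac1N\sum_{n=1}^N\sqrt{\Var(X_\ell[n])\Var(X_{\ell'}[n])}\leq P.
\end{align*}
We thus have a code in the sense of Section~\ref{sec:BC} for the source $\tilde S_{[1:M]}$, with $Z_1=\cdots=Z_M=Z$. Since $S^N_m-\tilde S^N_m$ is independent of $(T^N_{[1:L]},Z^N)$, its distortion for $\tilde S_m$ is $D_m-\Ex(S_m-\tilde S_m)^2$. The subtracted term is the same for all codes.

For the uncoded scheme the combined input is $X^*=\sum_\ell u_\ell T_\ell$, and the first condition gives $\Var(X^*)=P$. The second condition and the definition of $\bar\alpha$ give $\bar u^t=\bar\alpha^t\Sigma_{S,T}\Sigma_T^{-1}$, which means that $X^*=\sum_m\alpha_m\tilde S_m$. Moreover $\Ex[S_m|Y]=\Ex[\tilde S_m|Y]$. This is therefore the uncoded scheme of Section~\ref{sec:BC} for the source $\tilde S_{[1:M]}$, with $\bar\beta=\Sigma_{\tilde S}\bar\alpha/P$.

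\subsection{The Matching Condition for Equal Noise Powers}
\label{sec:eigen}

Let $\theta=\sigma^2_Z/(P+\sigma^2_Z)$, so that the third condition reads $\lambda_2\leq\theta$. Every $B_m$ equals $\theta P$, and (\ref{eqn:gamma}) becomes
\begin{align*}
\Sigma_V=\theta P\left[\diag(\beta_m/\alpha_m)-\bar\beta\bar\beta^t\right].
\end{align*}
The vector $\bar v\triangleq\sqrt P\,\Pi\bar\beta$ has entries $\sqrt{\alpha_m\beta_m}$, hence unit length. Since $\Pi\bar v=\bar\alpha/\sqrt P$, we have $\Pi\Sigma_{\tilde S}\Pi\bar v=\bar v$. As $\lambda_2<1$, the eigenvalues of $\Pi\Sigma_{\tilde S}\Pi$ on the orthogonal complement of $\bar v$ are at most $\lambda_2$. It follows that
\begin{align*}
\Pi\Sigma^{(0)}\Pi=\theta(I_M-\bar v\bar v^t)-(\Pi\Sigma_{\tilde S}\Pi-\bar v\bar v^t)\succeq(\theta-\lambda_2)(I_M-\bar v\bar v^t)\succeq0.
\end{align*}
Because $\Pi$ is invertible, (\ref{eqn:match}) holds. Theorem~\ref{theorem:BC} now gives (\ref{eqn:plane}) for every multiple-access code, which proves Theorem~\ref{theorem:MAC}.\hfill$\square$

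\section{Conclusion}

We gave an elementary proof of the two matching theorems of \cite{TCDS}. Measuring the entropies of a code relative to those of the uncoded scheme makes the converse linear, and in this linear form the step between two receivers follows from exchangeability. Whether the matching conditions are also necessary for optimality is not addressed by this argument.

\begin{appendices}

\section{Proof of Lemma \ref{lemma:split}}
\label{appendix:split}
\begin{proof}
The case $\nu=0$ is trivial. For $\nu>0$, both sides of (\ref{eqn:split}) are continuous in $s$, so we may assume that $s/(s+\nu)=j/k$ for integers $1\leq j<k$. Let $\xi_1,\ldots,\xi_k$ be i.i.d.\ $\mathcal N(0,ksI_N)$ and independent of $(A,U)$, and let $\zeta_i=(\xi_1+\cdots+\xi_i)/i$. Split $A$ into the pieces
\begin{align*}
A_i\triangleq A+\xi_i-\zeta_k,\quad i=1,\ldots,k,
\end{align*}
whose average is $A$. Write $H_i\triangleq h(A_1,\ldots,A_i|U)$ and $H_0\triangleq0$.

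Consider the invertible linear map that takes $i$ vectors to their average and their differences from the first one. With $R=(\xi_2-\xi_1,\ldots,\xi_i-\xi_1)$, it acts as
\begin{align*}
(A_1,\ldots,A_i)\mapsto(A+\zeta_i-\zeta_k,\,R),\qquad(\xi_1,\ldots,\xi_i)\mapsto(\zeta_i,\,R).
\end{align*}
The Gaussian vector $R$ is uncorrelated with $\zeta_i$ and $\zeta_k$, and hence independent of $(A,U,\zeta_i,\zeta_k)$. When the entropies of the two tuples are subtracted, $h(R)$ and the Jacobian term cancel, leaving
\begin{align}
H_i-i\,g(ks)=h(A+\zeta_i-\zeta_k|U)-g(ks/i).\label{eqn:pieces}
\end{align}
The entropy on the right is finite, because it is at least $h(A|U)$ and the second moments are finite. For $i=k$ the right-hand side is $h(A|U)-g(s)$. For $i=j$ it is $h(A+G|U)-g(s+\nu)$, because $ks/j=s+\nu$ and $\zeta_j-\zeta_k$ has covariance $(ks/j-s)I_N=\nu I_N$. Thus (\ref{eqn:split}) is the statement $H_j\geq\frac jkH_k$.

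The pieces are exchangeable given $U$, so for $1\leq i<k$,
\begin{align*}
H_{i+1}-H_i=h(A_{i+1}|A_1,\ldots,A_i,U)\leq h(A_{i+1}|A_2,\ldots,A_i,U)=H_i-H_{i-1}.
\end{align*}
The sequence $H_i$ is therefore concave with $H_0=0$, and $H_j\geq\frac jkH_k$ follows.
\end{proof}

\section{Proof of Corollary \ref{coro:weights}}
\label{appendix:weights}
\begin{proof}
A linear encoder with coefficients $\bar x$, where $\bar x^t\Sigma_S\bar x=P$, achieves
\begin{align*}
D_m=\sigma^2_{S_m}-\frac{(\Sigma_S\bar x)_m^2}{P+\sigma^2_{Z_m}}.
\end{align*}
Let $\Lambda=\diag(w_m/(P+\sigma^2_{Z_m}))\succ0$. By (\ref{eqn:plane}), $\bar\alpha$ maximizes $\bar x^t\Sigma_S\Lambda\Sigma_S\bar x$ on the ellipsoid $\bar x^t\Sigma_S\bar x=P$. Hence $\Sigma_S\Lambda\Sigma_S\bar\alpha$ is a multiple of $\Sigma_S\bar\alpha$, that is, $\Lambda\bar\beta=c\bar\alpha$ for some $c$. Multiplying by $\bar\beta^t$ gives $c=\bar\beta^t\Lambda\bar\beta>0$. Since $\alpha_m\neq0$, we obtain $\alpha_m\beta_m>0$ and
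\begin{align*}
w_m=c\,\frac{\alpha_m}{\beta_m}(P+\sigma^2_{Z_m}).
\end{align*}
By (\ref{eqn:plane}), the left-hand side of (\ref{eqn:explicit}) is then largest for the uncoded scheme, where it equals $P^2\sum_m\alpha_m\beta_m=P^2$.
\end{proof}

\end{appendices}

\end{document}
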